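# Universal distortion from one ordered list: short proofs of the Mahmood–Wagner theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahmood and Wagner proved three theorems on lossy compression in which the distortion measure is revealed only to the encoder, and only at run time. We give short, elementary proofs of all three. The two minimax theorems follow together from a union bound and a symmetry identity, without any analysis of the space of distortion measures. The theorem on convergence to the rate-distortion function follows from an estimate of one binomial probability. A short supplement gives a single deterministic code that satisfies all three theorems and lowers the minimax constant from $J^2K^2+J-2$ to $K$.

## 1. Results

### Setting

The source and reproduction alphabets $A$ and $B$ have sizes $J$ and $K$. We assume $K\ge2$, since otherwise nothing needs to be sent. The source word $X\in A^n$ has law $p^n$.

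A *distortion measure* is a matrix $\rho:A\times B\to[0,\infty)$ with a zero in every row. For words, write $\rho(x,y)=\sum_i\rho(x_i,y_i)$. At level $d>0$, the ball
$$\Gamma_x=\{y\in B^n:\rho(x,y)\le nd\}$$
is nonempty.

A *code* consists of a prefix-free binary labelling of reproduction words and a rule that, given $(x,\rho,d)$, selects a word of $\Gamma_x$. The decoder sees only the label, and neither side knows $p$. Let $L(x)$ be the length of the label sent, in nats. A *random code* is drawn independently of the source and is known to both sides.

There are two benchmarks:
$$H^*=\min_{\varphi:\ \varphi(x)\in\Gamma_x\ \forall x}H(\varphi(X)),\qquad
R=\min_{W:\ \mathbb E_{p\times W}\rho\le d}I(p,W).$$
The first is the least entropy of a quantizer designed for $(p,\rho,d)$. The second is the rate-distortion function. Put $d_0=\min_k\sum_jp(j)\rho(j,k)$.

### Previous results

The main theorems of Mahmood and Wagner [1], numbered as in the revised version, are as follows.

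* **MW1.** There are codes with $\mathbb EL\le H^*+(J^2K^2+J-2+o(1))\ln n$, uniformly over all $p,\rho,d$.
* **MW2.** For fixed $d$ and $\rho_{\max}$, there are codes with $\mathbb EL\le H^*+(JK+J+o(1))\ln n$, uniformly over all $p$ and all $\rho\le\rho_{\max}$.
* **MW3.** For fixed $d$, there are random codes with $\mathbb EL\le nR+(K/2+1+o(1))\ln n$ for every $(p,\rho)$ such that $\rho\le\rho_{\max}$, $d<d_0$, $p$ has full support, and the optimal output distribution is unique and has full support.

Their proof of MW1 classifies distortion measures using VC dimension and builds a code for each class and source type. Their proof of MW2 quantizes the distortion measure and then corrects the output. Their proof of MW3 uses rejection sampling, continuity of the optimal channel, a large-deviation lemma from [2], the Berry–Esseen theorem, and a Taylor expansion based on smoothness results from [5].

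Merhav [3] gave a simpler random code with the coefficient $K/2+1$, measured against the rate-distortion function of the empirical distribution. His analysis uses saddle-point integration and the multivariate Laplace method. Deducing MW3 from it would still require uniformity over types and a comparison of the empirical rate-distortion function with $R$.

For known $p$ and $\rho$, sharp estimates of ball probabilities go back to Zhang, Yang and Wei [5] and Yang and Zhang [6]. Fan [7] and Tan [8] recently used such estimates to determine the exact logarithmic terms for variable-length and fixed-length coding, respectively, at interior distortion levels on finite alphabets.

### What is proved here

**Theorem A.** There are deterministic codes such that, for all $p,\rho,d$,
$$\mathbb EL\le H^*+(JK-J+2)\ln n+O(1),$$
where the implied constant depends only on $J$ and $K$.

Since $JK-J+2\le JK+J\le J^2K^2+J-2$, this implies both MW1 and MW2.

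**Theorem B.** There are random codes such that, for every $p,\rho$ and $0<d<d_0$,
$$\mathbb EL\le nR+(K/2+1)\ln n+O(1).$$
The expectation is over the source and the code. The implied constant may depend on $p,\rho,d$.

This implies MW3. The next result is a supplement and is not needed for MW1–MW3.

**Theorem C.** There is a single sequence of deterministic codes such that
$$\mathbb EL\le H^*+K\ln n+\ln\ln n+O(1)$$
uniformly over all $p,\rho,d$, and
$$\mathbb EL\le nR+(K/2+1)\ln n+\ln\ln n+O(1)$$
for every $p,\rho$ and $0<d<d_0$.

### What is new

The main contribution is two simplifications.

1. For Theorem A, one list of words reproduces the *joint type* of the input and output of any competing quantizer. It therefore matches that quantizer under every distortion measure at once. Distortion measures need not be counted, quantized or bounded.
2. For Theorem B, we keep one test channel fixed and condition until the distortion is an affine function of a binomial variable. The fluctuations of the source then enter through a variance bound. No normal approximation is needed, and no optimizer is perturbed.

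To my knowledge, the minimax constants in Theorems A and C are also new. I claim no novelty for the code of Section 2, which is essentially Merhav's [3] and follows the mixture codebooks of Kontoyiannis and Zhang [9]. Nor is the order of the ball estimate in Section 4 new (see [5–8]); the contribution there is the proof.

Apart from basic properties of entropy and the convexity of $R$ in $d$, we use only Stirling's formula and the inequalities of Kraft, Jensen and Chebyshev.

## 2. The code

Let $Q$ be a distribution of full support on $B^n$. Draw words independently from $Q$, and list all of $B^n$ in order of first appearance. Let $r(y)$ be the position of $y$ in the list. For a nonempty set $C$, let $r(C)=\min_{y\in C}r(y)$.

Put $h=\sum_{i=1}^{K^n}1/i\le1+n\ln K$. The lengths $\lceil\log_2(h\,r(y))\rceil$ satisfy Kraft's inequality, so there are prefix-free labels with these lengths. The encoder sends the label of the first listed word in $\Gamma_x$. Thus
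$$L(x)\le\ln r(\Gamma_x)+\ln(2h). \tag{1}$$

The position $r(C)$ is at most the number of draws needed to hit $C$, which is geometric with parameter $\theta=Q(C)$. Hence
$$\mathbb E\,r(C)\le1/\theta,\qquad
\Pr\{\theta\,r(C)>t\}\le(1-\theta)^{\lfloor t/\theta\rfloor}\le e^{1-t}\quad(t\ge0). \tag{2}$$

## 3. Proof of Theorem A

Let $T(x)$ be the type class of a word $x$, that is, the set of its rearrangements. Let $\tau(x,y)$ be the joint type, written as the $J\times K$ matrix that counts the pairs $(x_i,y_i)$. Let $m\le(n+1)^{K-1}$ be the number of type classes in $B^n$. We draw the list from
$$Q_1(y)=\frac1{m\,|T(y)|}.$$

Let $\gamma(x,y)$ be the fraction of pairs in $T(x)\times T(y)$ with joint type $\tau(x,y)$. Permuting two words simultaneously preserves their joint type. So *this fraction is unchanged if either member of the pair is held fixed*. (Merhav uses the same double count in the converse of [4].) In particular, the set
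$$C_{x,y}=\{y':\tau(x,y')=\tau(x,y)\}\subseteq T(y)$$
has $Q_1(C_{x,y})=\gamma(x,y)/m$.

**Choosing the list.** We use the usual union bound from type covering. Take $t=2+n\ln(JK)$ in (2). There are at most $(JK)^n$ sets $C_{x,y}$, and $(JK)^ne^{1-t}<1$. So we can fix a list with
$$r(C_{x,y})\le\frac{tm}{\gamma(x,y)}\qquad\text{for all }x,y. \tag{3}$$
This list does not depend on $p$, $\rho$ or $d$.

**Comparing with the best quantizer.** Fix $y$ and condition on the type class of $X$, on which $X$ is uniform. Then $\gamma(X,y)$ is the probability of the value taken by the random matrix $\tau(X,y)$. The mean of its reciprocal is therefore the number of possible values. The row and column sums of the matrix are fixed, so this number is at most $v=(n+1)^{(J-1)(K-1)}$. Averaging over type classes gives
$$\mathbb E\,[1/\gamma(X,y)]\le v\qquad\text{for every }y.$$

Let $Y=\varphi(X)$ attain $H^*$, and let $\nu$ be its law. By Jensen's inequality,
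$$\mathbb E\ln\frac1{\gamma(X,Y)}-H^*
=\mathbb E\ln\frac{\nu(Y)}{\gamma(X,Y)}
\le\ln\mathbb E\sum_y\frac{\nu(y)}{\gamma(X,y)}\le\ln v. \tag{4}$$

Distortion depends only on the joint type, so $C_{X,Y}\subseteq\Gamma_X$. Combining (1), (3) and (4),
$$\mathbb EL\le H^*+\ln(vm)+\ln(2ht)\le H^*+J(K-1)\ln(n+1)+\ln(2ht).$$
Both $h$ and $t$ are $O(n)$, which proves the theorem. ∎

## 4. Proof of Theorem B

As in [1], we draw the list from Shtarkov's distribution [10],
$$Q_2(y)=\frac{\max_qq^n(y)}{N_n},\qquad N_n=\sum_y\max_qq^n(y),$$
where $q$ ranges over distributions on $B$. By (1), (2) and Jensen's inequality,
$$\mathbb EL\le\mathbb E[-\ln Q_2(\Gamma_X)]+\ln n+O(1).$$
It therefore suffices to prove
$$\mathbb E[-\ln Q_2(\Gamma_X)]\le nR+\tfrac K2\ln n+O(1). \tag{5}$$

### 4.1 Two standard consequences of Stirling's formula

Write $\asymp$ for equality up to positive constant factors. Since $i!\asymp\sqrt{i+1}\,(i/e)^i$ for $i\ge0$, nonnegative integers $n_1,\dots,n_k$ with sum $M\ge1$ satisfy, for fixed $k$,
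$$\binom{M}{n_1,\dots,n_k}\prod_i\Big(\frac{n_i}M\Big)^{n_i}\asymp\sqrt{\frac{M+1}{\prod_i(n_i+1)}}.$$

The number $N_n$ is the sum of these terms for $k=K$ and $M=n$. In each term the largest $n_i$ is at least $n/K$, so it cancels the numerator up to a constant. Summing over the other counts gives
$$N_n=O\Big(\Big(\sum_{i=0}^n(i+1)^{-1/2}\Big)^{K-1}\Big)=O\big(n^{(K-1)/2}\big). \tag{6}$$

Next take $k=2$. The binary divergence satisfies $D(s\|\alpha)\le(s-\alpha)^2/(\alpha(1-\alpha))$, by $\ln t\le t-1$. So for $0<\alpha<1$ and integers $0\le\ell\le M$,
$$\Pr\{\mathrm{Bin}(M,\alpha)=\ell\}
\ge\frac{c\,e^{-MD(\ell/M\|\alpha)}}{\sqrt{M+1}}
\ge\frac c{\sqrt{M+1}}\exp\Big(-\frac{(\ell-\alpha M)^2}{\alpha(1-\alpha)M}\Big), \tag{7}$$
where $c\in(0,1)$ is an absolute constant.

### 4.2 The key estimate

Isolating a binomial variable inside a sum is a classical device for local limit theorems, known as Bernoulli part extraction. See [11] for its history, including the work of Kolmogorov and McDonald.

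**Lemma.** Let $(X_i,Y_i)$ be i.i.d. with law $P$ on $A\times B$, and suppose $\mathbb E_P\rho=d$. Suppose that $P(a,b)>0$, $P(a,b')>0$ and $\Delta:=\rho(a,b')-\rho(a,b)>0$ for some letters $a,b,b'$. Put
$$S=\rho(X,Y),\qquad w(X)=\Pr\{nd-\Delta<S\le nd\mid X\}.$$
Then, for each fixed $\kappa>0$,
$$\mathbb E\big[-\ln\big(w(X)+e^{-\kappa n}\big)\big]\le\tfrac12\ln n+O(1).$$

*Proof.* In the sequence of pairs $(X_i,Y_i)$, replace every $(a,b)$ and every $(a,b')$ by a star. Call the result $G$. Note that $G$ determines $X$.

The number $M$ of stars is $\mathrm{Bin}(n,\mu)$, where $\mu=P(a,b)+P(a,b')$. Given $G$,
$$S=S_0+\Delta V,\qquad V\sim\mathrm{Bin}(M,\alpha),\qquad\alpha=P(a,b')/\mu,$$
where $S_0$ is the distortion obtained by reading every star as $(a,b)$. The event $nd-\Delta<S\le nd$ is exactly the event $V=\ell$, where $\ell=\lfloor(nd-S_0)/\Delta\rfloor$.

The deviation $u=\ell-\alpha M$ is within $1$ of $(nd-\mathbb E[S\mid G])/\Delta$. Since $\mathbb ES=nd$,
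$$\mathbb Eu^2\le2+2\operatorname{Var}(S)/\Delta^2=O(n).$$

Put $\varepsilon=\alpha(1-\alpha)\mu/2$. Call $G$ *good* if $M\ge\mu n/2$ and $|u|\le\varepsilon n$. By Chebyshev's inequality, $G$ is bad with probability $O(1/n)$. If $G$ is good, then $|u|\le\varepsilon n\le\alpha(1-\alpha)M$, so $0\le\ell\le M$ and (7) applies. Hence, for every $G$,
$$-\ln\big(\Pr\{V=\ell\mid G\}+e^{-\kappa n}\big)
\le\ln\frac{\sqrt{n+1}}c+\frac{u^2}{\varepsilon n}+\kappa n\,\mathbf 1\{G\text{ bad}\}.$$
The right side has mean $\frac12\ln n+O(1)$. Finally, $w(X)=\mathbb E[\Pr\{V=\ell\mid G\}\mid X]$, so the conditional Jensen inequality gives the claim. ∎

### 4.3 Proof of (5)

Discard the source letters of probability zero. Let $W$ be any channel attaining $R$, and let $q$ be its output distribution. We have $R>0$, because an output independent of the input has mean distortion at least $d_0$. The textbook optimality conditions [12, §9.4] say that $\mathbb E_{p\times W}\rho=d$ and that, for some $\lambda>0$,
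$$W(k|j)=\frac{q(k)e^{-\lambda\rho(j,k)}}{z(j)},\qquad R=-\lambda d-\sum_jp(j)\ln z(j), \tag{8}$$
where $z(j)=\sum_kq(k)e^{-\lambda\rho(j,k)}\le1$.

(For completeness, here is the derivation. The rate-distortion function is convex and vanishes at $d_0$, so it has a supporting line at $d$ of slope $-\lambda<0$. Every channel $W'$ therefore satisfies
$$\sum_jp(j)D\big(W'(\cdot|j)\,\|\,q\big)+\lambda\,\mathbb E_{p\times W'}\rho\ \ge\ I(p,W')+\lambda\,\mathbb E_{p\times W'}\rho\ \ge\ R+\lambda d.$$
At $W'=W$ the left side is $R+\lambda\mathbb E_{p\times W}\rho\le R+\lambda d$. So $W$ has distortion $d$ and minimizes the left side. That side equals $\sum_jp(j)\big[D\big(W'(\cdot|j)\,\|\,qe^{-\lambda\rho(j,\cdot)}/z(j)\big)-\ln z(j)\big]$, which gives (8).)

If every row of $\rho$ were constant on the support of $q$, then (8) would give $W(\cdot|j)=q$ for all $j$, and so $R=0$. Hence $P=p\times W$ satisfies the hypotheses of the Lemma. Let $\Delta$ and $w$ be as there.

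Write $Z(x)=\prod_iz(x_i)\le1$. By (8), $q^n(y)=Z(x)e^{\lambda\rho(x,y)}W^n(y|x)$. Summing over the words with $nd-\Delta<\rho(x,y)\le nd$ gives
$$N_nQ_2(\Gamma_x)\ge q^n(\Gamma_x)\ge Z(x)e^{\lambda(nd-\Delta)}w(x).$$
Also, $\Gamma_x$ is nonempty and $N_nQ_2$ dominates the uniform distribution. So with $\kappa=\lambda d+\ln K$,
$$N_nQ_2(\Gamma_x)\ge K^{-n}\ge Z(x)e^{\lambda(nd-\Delta)}e^{-\kappa n}.$$

Average these two bounds, take logarithms, and take expectations. By (8), $\mathbb E[-\ln Z(X)]-\lambda nd=nR$. Therefore
$$\mathbb E[-\ln Q_2(\Gamma_X)]\le nR+\lambda\Delta+\ln(2N_n)+\mathbb E\big[-\ln\big(w(X)+e^{-\kappa n}\big)\big].$$
Now (6) and the Lemma give (5), and with it Theorem B. ∎

This completes the proofs of MW1, MW2 and MW3.

## 5. Supplement: proof of Theorem C

Here we use the observation of [1] that only polynomially many pairs $(\rho,d)$ behave differently. A crude count suffices, and an argument of Chow [13] provides one.

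**Counting.** The balls for $(\rho,d)$ are determined by the set $F$ of joint types $s$ with $\langle\rho,s\rangle\le nd$. This set is in turn determined by $|F|$ and $\sum_{s\in F}s$.

Indeed, suppose $F'\ne F$ has the same size and sum. Then $F\setminus F'$ and $F'\setminus F$ have the same positive size and the same sum. This is impossible, since $\langle\rho,s\rangle\le nd$ on the first set and $\langle\rho,s\rangle>nd$ on the second.

The size and sum consist of $JK+1$ integers between $0$ and $(n+1)^{JK+1}$. So there are $n^{O(1)}$ sets $F$.

**Choosing the list.** Draw the list from $Q=(Q_1+Q_2)/2$, and put $\xi_F(x)=Q(\Gamma_x)\,r(\Gamma_x)$. Integrating the tail bound in (2) shows that $e^{\xi_F(x)/2}$ has mean at most $1+e$ over the list. So we can fix a list with
$$\sum_F\sum_T\frac1{|T|}\sum_{x\in T}e^{\xi_F(x)/2}\le n^{O(1)},$$
where $T$ ranges over the type classes in $A^n$.

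Every $p^n$ is a mixture of uniform distributions on type classes. Hence $\mathbb Ee^{\xi_F(X)/2}\le n^{O(1)}$ for all $p$ and $F$. Jensen's inequality gives first $\mathbb E\xi_F(X)=O(\ln n)$ and then $\mathbb E\ln\xi_F(X)\le\ln\ln n+O(1)$. By (1), uniformly in $p,\rho,d$,
$$\mathbb EL\le\mathbb E[-\ln Q(\Gamma_X)]+\ln n+\ln\ln n+O(1). \tag{9}$$

**The two bounds.** The second bound of Theorem C follows from (9), (5) and $Q\ge Q_2/2$.

For the first, let $\beta(x,y)$ be the fraction of pairs in $T(x)\times T(y)$ with distortion at most $nd$. As in Section 3, this fraction is unchanged if either member is held fixed. So, with the convention $0/0=0$,
$$Q_1(\Gamma_x)\ge\frac{\beta(x,y)}m,\qquad
\mathbb E\,\frac{\mathbf 1\{y\in\Gamma_X\}}{\beta(X,y)}\le1\qquad\text{for all }x,y.$$
Take $Y$ and $\nu$ as in (4). Since $Y\in\Gamma_X$,
$$\mathbb E\ln\frac1{\beta(X,Y)}-H^*\le\ln\mathbb E\sum_y\nu(y)\frac{\mathbf 1\{y\in\Gamma_X\}}{\beta(X,y)}\le0.$$
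Thus $\mathbb E[-\ln Q(\Gamma_X)]\le H^*+\ln(2m)$. Since $m\le(n+1)^{K-1}$, substituting into (9) proves the first bound. ∎
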